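\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\CC{{\mathcal C}}
\newcommand\AAA{{\mathcal A}}
\newcommand\YY{{\mathcal Y}}
\newcommand\EL{\mathcal{EL}}
\newcommand\Teich{{\mathcal T}}
\newcommand\MT{{\mathbb T}}
\newcommand\R{{\mathbb R}}
\newcommand\Hyp{{\mathbb H}}
\newcommand\ep{\epsilon}
\newcommand\til{\widetilde}
\newcommand\tw{\operatorname{tw}}
\newcommand\sk{\operatorname{sk}}
\newcommand\base{\operatorname{base}}
\newcommand\hull{\operatorname{hull}}
\newcommand\collar{\operatorname{collar}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title{Conformal structures in limits of end invariants}
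\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recover the conformal boundary of an algebraic limit of Kleinian surface groups from the end invariants of the sequence. An explicit formula in subsurface projections locates it up to a Teichm\"uller distance that depends only on the surface, and a skinning map gives it exactly. With the known results on laminations and parabolics, this yields a necessary and sufficient condition for a sequence to converge to a given group.
\end{abstract}

\maketitle

\section{Introduction}

The Ending Lamination Theorem \cite{ELC1,ELC2} classifies Kleinian surface groups by their end invariants. These invariants are discontinuous functions of the group, so the classification does not say which sequences converge, or to what. This paper supplies the part of the answer that has been missing, namely the conformal boundary of the limit.

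Let $S$ be a compact oriented surface and $AH(S)$ the space of Kleinian surface groups on $S$. Each $\sigma\in AH(S)$ has a top and a bottom end invariant $\nu^\pm(\sigma)$. Each of these consists of a multicurve of parabolics and, on every complementary subsurface, an ending lamination or a Riemann surface structure. Suppose that $\rho_n\to\rho$, and write $\nu_n^\pm=\nu^\pm(\rho_n)$. Brock, Bromberg, Canary and Minsky \cite{BBCM} proved that a lamination filling $W\subseteq S$ belongs to $\nu^+(\rho)$ exactly when it is the limit of the subsurface projections $\pi_W(\nu_n^+)$; Ohshika \cite{ohshika} obtained a similar result. Brock, Bromberg, Canary and Lecuire \cite{BBCL} then identified the parabolic curves of $\rho$. They also showed that a sequence has a convergent subsequence exactly when some subsequence \emph{bounds projections} (see \S\ref{sequences}). They point out in \cite[\S4]{BBCL} that predicting the conformal structures is a harder problem, and leave it open.

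\subsubsection*{Limits of conformal structures}
Our first theorem extends the continuity theorem of \cite{BBCM} to the Riemann surface components. For an end invariant $\nu$ and a curve $\gamma$, let $\tw_\gamma(\nu)$ be the signed twisting of $\nu$ about $\gamma$. Let $\ell_\nu(\gamma)$ be the hyperbolic length of $\gamma$ if it lies in a Riemann surface component, $0$ if it is a curve of $\nu$, and $\infty$ otherwise. If $x$ and $y$ are end invariants or multicurves, put
\[
m(\gamma;x,y)=1+\frac1{\ell_x(\gamma)}+\frac1{\ell_y(\gamma)}+\sum_Y\,[d_Y(x,y)]_K .
\]
The sum is over the non-annular subsurfaces $Y$ with $\gamma\subset\partial Y$ that meet both $x$ and $y$ essentially. Here $[t]_K$ is $t$ if $t\ge K$ and $0$ otherwise, and the length term of a multicurve is omitted.

Let $X\in\Teich(Z)$ be a Riemann surface component of $\nu^+(\rho)$. There is a multicurve $q$ in $Z$, possibly empty, along which the sequence wraps in the sense of Anderson and Canary \cite{AC}. By \cite{BBCL} it can be read from the end invariants. Each $\gamma\in q$ has a \emph{wrapping number} $k=k(\gamma)\ge1$, and there are integers $|s_n|\to\infty$ such that
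\begin{equation}\label{wrap}
\tw_\gamma(\nu_n^+)-ks_n\quad\text{and}\quad\tw_\gamma(\nu_n^-)-(k+1)s_n\quad\text{are bounded in }n.
\end{equation}

\begin{theorem}\label{limits}
Given $S$ there is $K_0$ such that for each $K\ge K_0$ the following holds, with all constants depending only on $S$ and $K$. Let $\rho_n\to\rho$ be a sequence in $AH(S)$ that bounds projections. Let $X\in\Teich(Z)$ be a component of $\nu^+(\rho)$, and $q$ the multicurve of wrapped curves in $Z$. Then for all sufficiently large $n$ and each component $V$ of $Z\setminus q$:
\begin{enumerate}
\item For every non-annular $W\subseteq V$, we have $d_W(X,\nu_n^+)=O(1)$.
\item For every curve $\gamma$ in $V$, with $m=m(\gamma;\nu_n^+,\partial V)$,
\[
1+\frac1{\ell_X(\gamma)}\asymp m,\qquad \tw_\gamma(X)=\tw_\gamma(\nu_n^+)+O(m).
\]
\item For every $\gamma\in q$, with $k=k(\gamma)$ and $m=m(\gamma;\nu_n^+,\nu_n^-)$,
\[
\frac1{\ell_X(\gamma)}\asymp km,\qquad
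\tw_\gamma(X)=(k+1)\tw_\gamma(\nu_n^+)-k\tw_\gamma(\nu_n^-)+O(km).
\]
\end{enumerate}
Any point of $\Teich(Z)$ that satisfies (1)--(3) for one such $n$ lies at bounded Teichm\"uller distance from $X$. The same holds with $+$ and $-$ exchanged.
\end{theorem}

Every convergent sequence has a subsequence that bounds projections, so that hypothesis costs nothing.

The sum in (2) cannot be dropped. Following Kerckhoff and Thurston \cite{KT}, fix the bottom invariant, and let $\nu_n^+$ be the image of a fixed $X_0\in\Teich(S)$ under the $n$-th power of the Dehn twist about a curve $c$. Let $\gamma$ be a non-separating curve disjoint from $c$. Its length on $\nu_n^+$ is always $\ell_{X_0}(\gamma)$. Its length in the limit is nevertheless arbitrarily small if $d_{S\setminus\gamma}(X_0,c)$ is large enough.

\subsubsection*{An exact formula and the topology of $AH(S)$}
The bounded error can be removed if one allows a transcendental map. Remove from $S\times\R$ a level copy of each curve of $\partial Z\cup q$ that is not already parabolic for $\rho_n$. For large $n$ the result has a hyperbolic structure with end invariants $\nu_n^\pm$. Take a copy of $Z$ that lies above the removed curves, except that it winds $k(\gamma)$ extra times around each $\gamma\in q$. Let $\sk_Z(\nu_n^\pm)$ be the top end invariant of the subgroup that it carries. This is a variant of Thurston's skinning map (see \S\ref{drilling}).

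\begin{theorem}\label{exact}
In the setting of Theorem \ref{limits}, $\sk_Z(\nu_n^\pm)$ lies in $\Teich(Z)$ for large $n$ and converges to $X$.
\end{theorem}

\begin{corollary}\label{topology}
A sequence $\rho_n$ in $AH(S)$ converges to $\rho$ if and only if every subsequence has a further subsequence with these properties:
\begin{enumerate}
\item it bounds projections;
\item it, and each of its subsequences, predicts the laminations and curves of $\nu^\pm(\rho)$ by the rules of Theorems \ref{bbcm}(1) and \ref{bbcl};
\item $\sk_Z(\nu_n^\pm)\to X$ for every Riemann surface component $X\in\Teich(Z)$ of $\nu^+(\rho)$, and likewise for $\nu^-(\rho)$.
\end{enumerate}
\end{corollary}

\subsubsection*{Restriction to a subsurface}
Both theorems rest on a statement about a single group, which computes these skinning maps coarsely. We write $\sigma|Z$ for the restriction of $\sigma$ to $\pi_1(Z)$.

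\begin{theorem}\label{restriction}
Given $S$ there is $K_0$ such that for each $K\ge K_0$ the following holds, with constants depending only on $S$ and $K$. Let $\sigma\in AH(S)$ have top invariant $\nu^+$, and let $Z$ be a non-annular subsurface whose boundary is parabolic for $\sigma$. Then $X=\nu^+(\sigma|Z)$ lies in $\Teich(Z)$ if and only if no lamination of $\nu^+$, and no curve of $\nu^+$ outside $\partial Z$, is contained in $Z$. In that case:
\begin{enumerate}
\item For every non-annular $W\subseteq Z$, we have $d_W(X,\nu^+)=O(1)$.
\item For every curve $\gamma$ in $Z$, with $m=m(\gamma;\nu^+,\partial Z)$,
\[
1+\frac1{\ell_X(\gamma)}\asymp m,\qquad \tw_\gamma(X)=\tw_\gamma(\nu^+)+O(m).
\]
\end{enumerate}
\end{theorem}

Several earlier results are close to ours. Anderson and Lecuire \cite{AL} treat strongly convergent sequences. For the once-punctured torus, Ito \cite{ito} computes wrapped limits exactly in Maskit coordinates, and Theorem \ref{limits}(3) is a coarse version of his formula for all surfaces. Upper bounds for lengths in skinning images are proved in \cite{windows}. Evans and Holt \cite{EH} give a condition on the conformal boundary that excludes wrapping, in the spirit of Lemma \ref{wrapped short}.

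We borrow two ideas. Measuring the height of a cusp by distance in an arc graph is due to Futer and Schleimer \cite{FS}. Drilling the curves that become parabolic and then passing to a cover comes from \cite{BBES} and \cite{bromberg}. We also use all three main theorems of \cite{BBCM}.

Theorem \ref{limits} applies to each boundary component of a pared manifold with incompressible boundary, by passing to its cover, provided the limit keeps the marked homeomorphism type. We do not treat compressible boundary, and our constants are not effective.

\subsubsection*{Outline of the paper}
Section \ref{back} collects background. In Section \ref{arcs} we assign a complex number to each arc based at a short curve. We show that this function is coarsely Lipschitz, and that at the top of the Margulis tube it records the length and twisting of the end invariant. In Section \ref{restrict} we combine this with a packing argument to prove Theorem \ref{restriction}. In Section \ref{convergence} we drill a convergent sequence and deduce the other results.

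\section{Background}\label{back}

Unless we say otherwise, the word \emph{bounded} and the symbols $O(\cdot)$, $\lesssim$, $\asymp$ refer to constants that depend only on $S$ and the threshold $K$.

\subsection{Projections, twisting and arcs}

A curve in a subsurface $Z$ is essential and non-peripheral in $Z$. Subsurfaces are essential and connected, and $\partial Z$ denotes the multicurve of boundary components that are not peripheral in $S$. We never project to a pair of pants. The notation $\CC(W)$, $\EL(W)$, $\pi_W$, $d_W$ and $d_\gamma$ is that of \cite{BBCM}. An end invariant $\nu^\pm$ is projected by means of its generalized marking $\mu^\pm$. This consists of its curves, its laminations, and a shortest complete marking of each Riemann surface component. The base curves of these shortest markings have bounded length, and we call them \emph{Bers curves}.

We use two standard facts. A geodesic in $\CC(W)$ all of whose vertices cross $\gamma$ has bounded projection to $\gamma$ \cite{MM}. Two curves whose projection distances are all bounded have bounded intersection number \cite[Corollary D]{CR}.

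\begin{lemma}\label{alternatives}
Let $x_n$ be curves or minimal laminations in $V$. After passing to a subsequence, one of the following holds: $x_n$ is a constant curve; $|\tw_\alpha(x_n)|\to\infty$ for some curve $\alpha$ in $V$; or $\pi_W(x_n)$ converges to a point of $\EL(W)$ for some $W\subseteq V$.
\end{lemma}

\begin{proof}
Take a Hausdorff limit. If it is a closed geodesic, we are in the first case. Otherwise it contains a closed leaf onto which other leaves spiral, or a minimal lamination that fills a non-annular subsurface. These give the other two cases, as in \cite[\S2.1]{BBCL}.
\end{proof}

\subsubsection*{Twisting}
Fix a hyperbolic structure on the interior of $S$. Orient $\gamma$, choose a lift $\til\gamma$, and write $\gamma$ also for the deck transformation along it. For an ideal point $\xi$ that is not an end of $\til\gamma$, let $u(\xi)$ be the position of its orthogonal projection to $\til\gamma$, scaled so that $u(\gamma\xi)=u(\xi)+1$. If a lift of a curve or leaf $\beta$ crosses $\til\gamma$ from $\xi_1$ on the left to $\xi_2$ on the right, put $\tw_\gamma(\beta)=u(\xi_2)-u(\xi_1)$. This is well defined up to bounded error, and
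\[
d_\gamma(\beta,\beta')=|\tw_\gamma(\beta)-\tw_\gamma(\beta')|+O(1).
\]
On either side of $\til\gamma$, any other monotone function with the same equivariance differs from $u$ by a constant, up to an error of $1$. So differences of twisting numbers are coarsely independent of all choices. If $\gamma$ is not a curve of $\nu$, we define $\tw_\gamma(\nu)$ from the marking of $\nu$, and we put
\[
h_\gamma(\nu)=-\tw_\gamma(\nu)+\frac{\pi i}{\ell_\nu(\gamma)}.
\]
The next lemma follows from Minsky's product region theorem \cite{minsky-product} and Rafi's distance formula \cite{rafi}.

\begin{lemma}\label{teich}
Two points $X,X'\in\Teich(Z)$ are at bounded Teichm\"uller distance if and only if $d_W(X,X')$ is bounded over all non-annular $W$, and every curve $\gamma$ satisfies
\[
1+\frac1{\ell_X(\gamma)}\asymp1+\frac1{\ell_{X'}(\gamma)},\qquad d_\gamma(X,X')\lesssim1+\frac1{\ell_X(\gamma)}.
\]
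The bounds on either side depend only on those on the other side and on $Z$.
\end{lemma}

\subsubsection*{Arcs}
Label the left and right boundary components of $\collar(\gamma)$ by $s=1,2$. Let $\AAA_s$ be the graph of essential arcs in $S\setminus\collar(\gamma)$ with both endpoints on side $s$, in which disjoint arcs are adjacent. Let $\YY_s$ be the set of non-annular subsurfaces of $S\setminus\collar(\gamma)$ that have side $s$ as a boundary component. Masur and Schleimer \cite{MS} prove that, for every sufficiently large threshold $K'$ and with constants depending on $K'$,
\begin{equation}\label{distance}
1+d_{\AAA_s}(a,b)\asymp1+\sum_{Y\in\YY_s}[d_Y(a,b)]_{K'}.
\end{equation}

\subsection{Kleinian surface groups}

For $\sigma\in AH(S)$, let $N_\sigma$ be the quotient manifold. Let $\ell_\sigma(\gamma)$ be the length of the geodesic $\gamma^*$, or $0$ if $\gamma$ is parabolic, and let $\CC(\sigma,L)$ be the set of curves with $\ell_\sigma\le L$. We write $\MT(\gamma)$ for the tube or cusp of $\gamma$, taken at the Margulis constant used in \cite{ELC1,ELC2}. A curve is \emph{very short} if $\ell_\sigma(\gamma)<\ep$. Here $\ep=\ep(S)$ is small enough to meet finitely many requirements below, for $S$ and for its subsurfaces.

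Bers' inequality \cite{bers} gives $\ell_\sigma(\gamma)\le2\ell_{\nu^\pm}(\gamma)$. The curves and laminations of $\nu^\pm$ are exactly the minimal laminations that $\sigma$ does not realize, and none occurs on both sides. Each ending lamination is a limit of curves of bounded length. The injectivity radius on the convex core of $N_\sigma$ is at most a constant $r_0=r_0(S)$ \cite{canary}.

\begin{theorem}[Minsky {\cite[Theorem B]{kgcc}}]\label{short}
Given $L$ and $\delta>0$ there is $D$ such that if $\pi_W(\CC(\sigma,L))$ has diameter at least $D$, then $\ell_\sigma(\partial W)<\delta$. Here $W$ may be an annulus.
\end{theorem}

Let $\hull_W(\sigma)$ be a geodesic in $\CC(W)$ from $\pi_W(\nu^-)$ to $\pi_W(\nu^+)$. A curve \emph{lies above} $\gamma^*$ if it can be homotoped to $+\infty$ in the complement of $\gamma^*$. By convention, the curves of $\nu^+$ lie above, and those of $\nu^-$ below, all curves that they cross.

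\begin{theorem}[Brock--Bromberg--Canary--Minsky \cite{BBCM}]\label{bbcm}
For every sufficiently large $L$ there is $D=D(S,L)$ such that the following hold.
\begin{enumerate}
\item If $\rho_n\to\rho$ and $W$ is non-annular, then $\lambda\in\EL(W)$ belongs to $\nu^\pm(\rho)$ if and only if $\pi_W(\nu_n^\pm)\to\lambda$, and if and only if $\pi_W(\nu_n^\pm)$ accumulates at $\lambda$.
\item If $W$ is non-annular, then $\pi_W(\CC(\sigma,L))$ is within Hausdorff distance $D$ of $\hull_W(\sigma)$. If $d_W(\nu^+,\nu^-)>D$, then so is $\CC(\sigma,L)\cap\CC(W)$.
\item Suppose that $\beta\in\CC(\sigma,L)$ crosses $\gamma$ and that $\beta^*$ lies above $\gamma^*$. Then $d_Y(\beta,\nu^+)\le D$ whenever $\gamma\subset\partial Y$, including when $Y$ is the annulus about $\gamma$. The same holds for ``below'' and $\nu^-$.
\end{enumerate}
\end{theorem}

\subsection{Hierarchies and the model}

We need the following facts about the bilipschitz model. They come from \cite[\S\S5, 8, 9]{ELC1} and \cite{ELC2}; see also \cite[\S2]{BBCM}. Fix a resolution $(\mu_j)$ of the hierarchy of $\sigma$. The bases of the $\mu_j$ are pants decompositions, and consecutive ones are equal or differ by an elementary move. Let $\gamma$ be very short.
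\begin{enumerate}
\item[(H1)] The set $J$ of indices with $\gamma\in\base(\mu_j)$ is a non-empty interval. For the last $j$, or for all large $j$ if there is no last one, $\base(\mu_j)$ contains the closed curves of $\base(\mu^+)$. The interval $J$ reaches the top of the resolution exactly when $\gamma\in\base(\mu^+)$. The same holds at the bottom.
\item[(H2)] For $j\in J$, each pair of pants of $\base(\mu_j)$ adjacent to $\gamma$ is represented by a uniformly Lipschitz map of a standard pair of pants, which sends $\gamma$ to $\partial\MT(\gamma)$.
\item[(H3)] Suppose that the move from $\mu_j$ to $\mu_{j+1}$ replaces $\gamma$ by $\beta$, and let $W$ be the subsurface that they fill. The middle level of the corresponding block gives a map $e:W\to N_\sigma$. It is uniformly Lipschitz for a standard metric in which $\gamma$ and $\beta$ have bounded length. It is a level subsurface above $\MT(\gamma)$, and it takes $\gamma$ to within bounded distance of $\MT(\gamma)$.
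\item[(H4)] If $\gamma$ is loxodromic, the area of $\partial\MT(\gamma)$ is $\asymp m(\gamma;\nu^+,\nu^-)$.
\end{enumerate}
For $j\in J$, let $a_s(j)\in\AAA_s$ be the unique arc that lies in the pair of pants of $\base(\mu_j)$ adjacent to side $s$. Consecutive arcs are at bounded distance in $\AAA_s$.

\subsection{Convergent sequences}\label{sequences}

Fix a complete marking $\mu_*$ of $S$. Let $B(\nu,\alpha)$ be the supremum of $1/\ell_\nu(\alpha)$ and of the numbers $d_Y(\nu,\mu_*)$ with $\alpha\subset\partial Y$, including the annulus about $\alpha$. Call $\alpha$ \emph{wrapped} if neither of the sequences $B(\nu_n^\pm,\alpha)$ is eventually bounded. The sequence \emph{bounds projections} if the geodesics $\hull_S(\rho_n)$ meet a fixed bounded set, and every wrapped curve $\alpha$ satisfies two conditions:
\begin{itemize}
\item $B(\nu_n^\pm,\alpha)$ is eventually bounded once the annular term is left out;
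\item there are an integer $p$ and integers $|s_n|\to\infty$ such that $\tw_\alpha(\nu_n^+)-ps_n$ and $\tw_\alpha(\nu_n^-)-(p-1)s_n$ are eventually bounded.
\end{itemize}

\begin{theorem}[Brock--Bromberg--Canary--Lecuire \cite{BBCL}]\label{bbcl}
A sequence in $AH(S)$ has a convergent subsequence if and only if it has a subsequence that bounds projections. Suppose that $\rho_n\to\rho$ bounds projections. Then $\alpha$ is parabolic for $\rho$ if and only if one of $B(\nu_n^\pm,\alpha)$ is not eventually bounded. It is a curve of $\nu^+(\rho)$ if and only if $B(\nu_n^+,\alpha)-B(\nu_n^-,\alpha)\to+\infty$.
\end{theorem}

Now let $Z$ support a Riemann surface component of $\nu^+(\rho)$, so that no curve in $Z$ is a curve of $\nu^+(\rho)$. A wrapped curve in $Z$ is then a curve of $\nu^-(\rho)$ and has $p\le-1$. These curves form the multicurve $q$, and they satisfy \eqref{wrap} with $k=-p$, after changing the sign of $s_n$. For every other curve $\alpha$ in $Z$,
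\begin{equation}\label{unwrapped}
B(\nu_n^+,\alpha)\text{ is eventually bounded.}
\end{equation}
Indeed, otherwise $B(\nu_n^-,\alpha)$ would be eventually bounded, and Theorem \ref{bbcl}, applied to a subsequence, would put $\alpha$ in $\nu^+(\rho)$.

\subsection{Level subsurfaces and drilling}

By a theorem of Otal \cite{otal}, very short geodesics are unlinked. So if two very short curves cross, one lies above the other. Also, if $Q$ is a multicurve of very short loxodromics, we may identify $N_\sigma$, less its peripheral cusps, with $S\times\R$ so that $\MT(c)=\collar(c)\times[-1,1]$ for all $c\in Q$.

\begin{lemma}\label{level}
Let $V$ be a component of $S\setminus\collar(Q)$, and let $f:V\to N_\sigma\setminus Q^*$ be homotopic in $N_\sigma$ to the inclusion. Suppose that $f$ takes each boundary component into the corresponding tube or cusp. Then $f$ is homotopic in $N_\sigma\setminus Q^*$ to the inclusion of $V\times\{1\}$, and its boundary curves in the tubes are level longitudes.
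\end{lemma}

\begin{proof}
Push $f$ radially off the open tubes. Let $A$ be the union of the annuli $c\times[1,\infty)$ and $c\times(-\infty,-1]$ for $c\in Q$. Arrange that each component of $\partial V$ crosses each annulus in only one direction, and that $f$ is transverse to $A$.

An arc of $f^{-1}(A)$ lifts to an arc in $\til V$ whose ends lie on boundary lines that map to a single lifted tube. Distinct boundary lines have distinct stabilizers, so both ends lie on one line. They are then crossings in opposite directions, which we have excluded. So there are no arcs, and the boundary curves are level longitudes.

The null-homotopic curves of $f^{-1}(A)$ can be removed. The others are homotopic into $Q$, and so are peripheral in $V$. Hence a deformation retract of $V$ maps into a single complementary piece of $A$ and the tubes. This piece is the product of $\R$ with a component of $S\setminus Q$. Since $f$ is homotopic in $N_\sigma$ to the inclusion, that component is $V$, and the homotopy can be carried out in the piece.
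\end{proof}

We use the drilling theorem of Brock and Bromberg \cite{BB} in the form proved by Futer, Purcell and Schleimer \cite[Theorem 1.2]{FPS}.

\begin{theorem}\label{drill}
Given $\kappa>1$ and a small $\delta>0$, there is $\ell_0>0$ with the following property. If $\Sigma$ is a geodesic link of length less than $\ell_0$ in a tame hyperbolic $3$-manifold $N$, then $N\setminus\Sigma$ has a complete hyperbolic structure $\widehat N$ with the same end invariants. There are $\kappa$-bilipschitz inclusions of the $\delta$-thick part of each of $N$ and $\widehat N$ into the $(\delta/1.2)$-thick part of the other.
\end{theorem}

\section{Arcs at a short curve}\label{arcs}

In this section $\sigma\in AH(S)$ is fixed and $\gamma$ is very short. Write $\MT=\MT(\gamma)$, and let $\til\MT$ be its lift that is invariant under $\sigma(\gamma)$. We will locate each arc based at $\gamma$ on the boundary of $\til\MT$.

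\subsection{A complex coordinate}

If $\sigma(\gamma)$ is parabolic, normalize it to be translation by $1$ in the upper half-space, and let $\zeta$ be the vertical projection to $\mathbb C$. If it is loxodromic, put its axis from $0$ to $\infty$, take cylindrical coordinates $(r,\theta,t)$ about the axis, and let $\zeta=(t+i\theta)/\lambda$. Here $\lambda$ is the complex length of $\gamma$, with its imaginary part read from a level longitude. This function is multivalued off the axis, and it extends to the sphere at infinity as a logarithm divided by $\lambda$. In both cases $\gamma$ adds $1$ to $\zeta$. We choose the meaning of left and right so that, in a top conformal boundary, crossing $\gamma$ from left to right increases $\Im\zeta$.

The \emph{depth} of a point is its distance to the complement of $\til\MT$, or of $\MT$ if we are in $N_\sigma$. By the thick-thin decomposition, a pleated surface that realizes $\gamma$ maps the thin collar of $\gamma$ into $\MT$, and maps the rest of the surface to points of bounded depth. The boundary of this collar thus has bounded length and depth. In the loxodromic case it is a level longitude by Lemma \ref{level}, so the radius $R$ of $\MT$ satisfies $|\lambda|\sinh R\asymp1$. Now $|d\zeta|\le1/(|\lambda|\sinh r)$, and along a geodesic segment $\sinh r$ grows at least like the hyperbolic cosine of the distance from its minimum. This proves the following statement, which is elementary in the parabolic case.

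\begin{enumerate}
\item[(G)] On the set of points of bounded depth, $\zeta$ is locally uniformly Lipschitz. It has bounded oscillation on each convex subset of this set, ideal points included. On $\partial\til\MT$ it is locally uniformly bilipschitz.
\end{enumerate}
Only finitely many depth bounds will occur, none depending on $\ep$, and we take $\ep$ so small that $R$ is much larger than all of them. Note that (G) applies to a bounded neighborhood of any other lift of $\MT$.

Take a level surface above $\gamma^*$, lift it to $\Hyp^3$, and choose a continuous branch of $\zeta$ along the lift. For a lift $\til\gamma'\ne\til\gamma$ of $\gamma$, let $\zeta(\til\gamma')$ be the limit of this branch at the attracting end of $\til\gamma'$. Let $u(\til\gamma')$ be the value of $u$ at that end. These values of $\zeta$ do not change when the surface, or the relevant subsurface, is homotoped in the complement of $\gamma^*$. If $a\in\AAA_s$ has a lift that runs from $\til\gamma$ to $\til\gamma'$, put
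\[
z(a)=\zeta(\til\gamma')-u(\til\gamma').
\]
This is unchanged when the lift is translated by $\gamma$. The next lemma, with $a=a'$, shows that it is coarsely independent of the end of $a$ that we use.

\begin{lemma}\label{lipschitz}
For $a,a'\in\AAA_s$ we have $|z(a)-z(a')|\lesssim1+d_{\AAA_s}(a,a')$.
\end{lemma}

\begin{proof}
We may assume that $a$ and $a'$ are disjoint or equal. Spin them about $\gamma$, and complete them to a finite maximal lamination whose only closed leaf is $\gamma$. Realize this by a pleated surface $f$, which has cusps at $\gamma$ if $\gamma$ is parabolic. By Lemma \ref{level} we may compute $\zeta$ using the part of $f$ on side $s$ that lies outside the collar.

Let $E$ be the lift of the collar boundary next to $\til\gamma$. A lift of $a$ crosses $E$ at a point $x$ and continues towards a lift $\til\gamma'$. The ray from $x$ maps to a geodesic ray of bounded depth that ends in the lifted tube of $\til\gamma'$. By (G), $\zeta(\til\gamma')=\zeta(\til f(x))+O(1)$. The same holds for a lift of $a'$, with a point $x'$ and a lift $\til\gamma''$.

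After translating by a power of $\gamma$, we may assume that $x'$ lies between $x$ and $\gamma x$ on $E$. Then $\til f(x)$ and $\til f(x')$ are joined by a path of bounded length and depth, so $\zeta(\til\gamma'')=\zeta(\til\gamma')+O(1)$. Since the lifted arcs do not cross, $\til\gamma''$ lies between $\til\gamma'$ and $\gamma\til\gamma'$. Hence $u(\til\gamma'')=u(\til\gamma')+O(1)$ as well.
\end{proof}

\subsection{The top of the tube}

Suppose that $\gamma$ is not a curve of $\nu^+$. Define the \emph{top arcs} by $a_s^+=a_s(j)$, where $j=\max J$, or $j$ is any large index if $J$ is unbounded above.

\begin{lemma}\label{top}
The top arcs satisfy:
\begin{enumerate}
\item $d_Y(a_s^+,\nu^+)=O(1)$ for all $Y\in\YY_s$;
\item $z(a_2^+)-z(a_1^+)=h_\gamma(\nu^+)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Case 1:} $\gamma\in\base(\mu^+)$. Then $\gamma$ is a Bers curve of a Riemann surface component. By (H1) the top arcs lie in pairs of pants of $\base(\mu^+)$, which gives (1).

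Let $\Omega$ be the corresponding $\gamma$-invariant component of the domain of discontinuity. Identify it conformally with the strip $0<\Im v<H$, where $H=\pi/\ell_{\nu^+}(\gamma)$ and $\gamma$ acts by $v\mapsto v+1$. Note that $H$ is bounded below. When pushed slightly into $N_\sigma$, the conformal boundary is a level subsurface above $\gamma^*$, so we may compute $\zeta$ on $\Omega$. There it is a univalent function $\Phi$ with $\Phi(v+1)=\Phi(v)+1$.

Put $\delta=\min(1,H/2)$, and let $E_1$ and $E_2$ be the lines $\Im v=\delta$ and $\Im v=H-\delta$. On these lines, $v$ and $v+1$ are at hyperbolic distance $\asymp1$. Koebe's theorem therefore gives
\begin{equation}\label{koebe}
|\Phi'(v)|\asymp1\quad\text{and}\quad\dist(\Phi(v),\partial\Phi(\Omega))\asymp1\qquad\text{for }v\in E_1\cup E_2.
\end{equation}
The mean of $\Phi(v)-v$ over a period is the same on all horizontal lines. So if $v_s\in E_s$ have real parts within $1$ of each other, then
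\begin{equation}\label{across}
\Phi(v_2)-\Phi(v_1)=iH+O(1).
\end{equation}

The nearest point retraction $\Pi$ from $\Omega$ to the convex hull is equivariant and $2$-Lipschitz \cite{EMM}. The point $\Pi(p)$ lies within bounded distance of the point above $p$ at Euclidean height $\dist(p,\partial\Omega)$. By \eqref{koebe}, $\Pi(E_s)$ thus lies within bounded distance of $\partial\til\MT$.

The pairs of pants adjacent to $\gamma$ have bounded boundary lengths. So $a_s^+$ has a lift of bounded hyperbolic length from a point $v_s\in E_s$ to a translate $gE_s$, which runs alongside a lift $\til\gamma_s$ of $\gamma$. The image of this arc under $\Pi$ has bounded length and depth, and $\Pi(gE_s)$ lies in a bounded neighborhood of $g\til\MT$. By (G), $\zeta\circ\Pi$ has bounded oscillation on the union of the arc and $gE_s$. Depth does not increase along the ray from $\Pi(p)$ to $p$, so (G) also gives $\Phi=\zeta\circ\Pi+O(1)$ on this union. Hence
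\[
\zeta(\til\gamma_s)=\Phi(v_s)+O(1).
\]

Choose the lifts so that $|\Re v_1-\Re v_2|\le1$. The ends of $\til\gamma_1$ and $\til\gamma_2$ then have real part $\Re v_1+O(1)$. So do both ends of some lift of the transversal to $\gamma$ in $\mu^+$, because it is a shortest transversal. Thus $u(\til\gamma_2)-u(\til\gamma_1)=\tw_\gamma(\nu^+)+O(1)$. With \eqref{across} this proves (2).

{\bf Case 2:} $\gamma\notin\base(\mu^+)$. Then $J$ has a largest element, and the next move replaces $\gamma$ by a curve $\beta$. Let $e$ be the map in (H3). The curve $e(\beta)$ has bounded length and lies above $\gamma^*$. A homotopy to $\beta^*$ through curves of bounded length cannot meet $\gamma^*$, so $\beta^*$ lies above $\gamma^*$. By Theorem \ref{bbcm}(3), $d_Y(\beta,\nu^+)$ is bounded for all $Y\in\YY_s$, and $\tw_\gamma(\beta)=\tw_\gamma(\nu^+)+O(1)$. Since $a_s^+$ meets $\beta$ a bounded number of times, (1) follows.

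We compute $\zeta$ using $e$. Lift the top arcs so that they start near a point where a lift $\til\beta$ crosses $\til\gamma$, and let them end on $\til\gamma_1$ and $\til\gamma_2$. These two lines are joined by a path whose image has bounded length and avoids the interior of $\til\MT$. Their own images lie within bounded distance of other lifts of $\MT$. By (G), $\zeta(\til\gamma_2)-\zeta(\til\gamma_1)=O(1)$. The path crosses boundedly many $\gamma$-translates of $\til\beta$, so $u(\til\gamma_2)-u(\til\gamma_1)=\tw_\gamma(\beta)+O(1)$. Finally, $\ell_{\nu^+}(\gamma)$ is bounded below, because $\gamma\notin\base(\mu^+)$. This proves (2).
\end{proof}

If $\gamma$ is not a curve of $\nu^-$, reflection gives \emph{bottom arcs} $a_s^-$ with $d_Y(a_s^-,\nu^-)=O(1)$ for $Y\in\YY_s$. If moreover $\gamma$ is parabolic, no choice of branch is involved, and
\begin{equation}\label{bottom}
z(a_2^-)-z(a_1^-)=\overline{h_\gamma(\nu^-)}+O(1).
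\end{equation}

\section{Restriction to a subsurface}\label{restrict}

In this section we prove Theorem \ref{restriction}. Write $\tau=\sigma|Z$ and $\nu^\pm=\nu^\pm(\sigma)$. The non-annular projections agree because $\sigma$ and $\tau$ share their bottom ends over $Z$. Section \ref{arcs} then gives the twisting and an upper bound for $1/\ell_X(\gamma)$. For the lower bound, we show that the arcs at $\gamma$ that leave $Z$ take up room in the top domain of discontinuity of $\tau$.

We first reduce to the case in which $\partial Z$ consists of curves of $\nu^-$. Cut $S$ along those curves of $\partial Z$ that belong to $\nu^+$, and let $S'$ be the piece that contains $Z$. The top ends over $S'$ lift to the cover, so $\nu^+(\sigma|S')$ is the restriction of $\nu^+$. The remaining curves of $\partial Z$ are parabolic, and hence belong to $\nu^-(\sigma|S')$. A subsurface $Y$ that crosses one of the cutting curves has $d_Y(\nu^+,\partial Z)$ bounded, and so contributes nothing to $m$ if $K_0$ is large. We may therefore replace $S$ by $S'$.

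Now the bottom ends of $N_\sigma$ over $Z$ lift to $N_\tau$, so
\begin{equation}\label{same bottom}
\nu^-(\tau)\text{ is the restriction of }\nu^-\text{ to }Z.
\end{equation}
A lamination in $Z$ is realized by $\tau$ if and only if it is realized by $\sigma$. By \eqref{same bottom}, the curves and laminations of $\nu^+(\tau)$ are therefore exactly those of $\nu^+$ that lie in $Z$. This is the first assertion of the theorem. Part (1) is contained in the next lemma, which does not require $\nu^+(\tau)$ to be a Riemann surface.

\begin{lemma}\label{nonannular}
If $W\subseteq Z$ is non-annular and does not support a lamination of $\nu^+$, then $d_W(\nu^+(\tau),\nu^+)=O(1)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{bbcm}(2) to both groups, with the same $L$ and $D$. Since $\CC(\tau,L)\subset\CC(\sigma,L)$, the geodesic $\hull_W(\tau)$ lies in the $2D$-neighborhood of $\hull_W(\sigma)$. Since $\CC(\sigma,L)\cap\CC(W)\subset\CC(\tau,L)$, the reverse inclusion holds if $d_W(\nu^+,\nu^-)>D$. By \eqref{same bottom} the two geodesics have the same bottom end, so the reverse inclusion is trivial otherwise. Two geodesics with a common end, and at bounded Hausdorff distance, have their other ends a bounded distance apart.
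\end{proof}

From now on we assume that $X=\nu^+(\tau)$ lies in $\Teich(Z)$.

\begin{lemma}\label{packing}
Let $\gamma$ be a very short curve in $Z$, and let $a_s(j)$, $j\in J$, be its arcs in the hierarchy of $\sigma$. The number of distinct such arcs that do not lie in $Z$ is $\lesssim1+1/\ell_X(\gamma)$.
\end{lemma}

\begin{proof}
Let $\Gamma_Z=\tau(\pi_1(Z))$. By (H2), each such arc leads from $\til\MT$ to another lift $\til\MT'$ at bounded distance. Distinct arcs give lifts that are distinct modulo $\gamma$. Since the arc leaves $Z$, the stabilizer of $\til\MT'$ in $\Gamma_Z$ is trivial, and so $\til\MT'$ embeds in $N_\tau$.

Choose a point $y$ at bounded distance from $\til\MT$ such that $\til\MT'$ contains the ball of radius $r_0+2$ about $y$. The injectivity radius of $N_\tau$ at $y$ is at least $r_0+2$. So the unit ball about $y$ lies in a component $U$ of the complement of the convex hull of $\Gamma_Z$.

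We claim that $U$ faces the top domain $\Omega^+$ of $\Gamma_Z$. Otherwise $U$ faces a bottom component. This is also a component of the domain of discontinuity of $\sigma$, with the same stabilizer, because the bottom ends of $N_\tau$ embed in $N_\sigma$. Some non-trivial element of the stabilizer of $\til\MT'$ moves $y$ a distance less than $1$. It then preserves $U$ and so lies in $\Gamma_Z$, which is a contradiction.

Let $x$ be the point of $\partial\til\MT$ nearest to $y$. The unit balls about the points $y$ are disjoint, even modulo $\gamma$. Hence each unit disk in $\partial\MT$ contains boundedly many of the points $x$. Choose a constant $D$ so that the ball $B(x,D)$ contains $y$, and so that its $\gamma$-translates cover the band
\[
\{p\in\partial\til\MT:\ |\Im\zeta(p)-\Im\zeta(x)|\le1\}.
\]
We count the points $x$ in two classes.

Suppose first that $B(x,D)$ meets $\partial U$. The quotient $F=\partial U/\Gamma_Z$ is an incompressible pleated surface of bounded area. The points of $F$ within distance $D$ of $\partial\MT$ have injectivity radius bounded below in $N_\tau$, and hence in $F$. So they are covered by boundedly many unit balls. A ball of radius $D+1$ meets boundedly many lifts of $\partial\MT$, each in a set of bounded intrinsic diameter. This class therefore contains boundedly many points.

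Otherwise $B(x,D)\subset U$, and the whole band lies in $U$. The axis of $\gamma$, or its parabolic point, lies in the closed convex hull. So a point of the band that moves radially outward stays in $U$ and tends to a point of $\Omega^+$. The band thus projects to an essential annulus of modulus $2$ in $\Omega^+/\langle\gamma\rangle$, which has modulus $\pi/\ell_X(\gamma)$. By Gr\"otzsch's inequality, at most $\pi/(2\ell_X(\gamma))$ of these bands can be disjoint. A maximal disjoint family comes within bounded distance of every point in the class. So the class contains $\lesssim1/\ell_X(\gamma)$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restriction}(2)]
Let $M=\sum_Y[d_Y(\nu^+,\partial Z)]_K$ be the sum that appears in $m$. It runs over the members of $\YY_1\cup\YY_2$ that are not contained in $Z$.

Suppose first that $\gamma$ is not very short. By Bers' inequality, $\ell_X(\gamma)$ and $\ell_{\nu^+}(\gamma)$ are bounded below. The projections of $\nu^+$ to subsurfaces bounded by $\gamma$, and the projections of $\nu^+$ and $X$ to $\gamma$, are then represented by curves of bounded $\sigma$-length, or by limits of such curves. The curves of $\partial Z$ have length $0$. By Theorem \ref{short}, $d_\gamma(X,\nu^+)$ is bounded, and $M=0$ if $K_0$ is large. This proves (2).

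Now let $\gamma$ be very short. Let $a_s^+$ and $b_s$ be its top arcs for $\sigma$ and for $\tau$. If $Y\in\YY_s$ lies in $Z$, then $d_Y(a_s^+,b_s)$ is bounded, by Lemmas \ref{top}(1) and \ref{nonannular}. For the other $Y\in\YY_s$, the arc $b_s$ is disjoint from $\partial Z$, so $d_Y(a_s^+,b_s)=d_Y(\nu^+,\partial Z)+O(1)$. By \eqref{distance},
\[
d_{\AAA_s}(a_s^+,b_s)\lesssim1+M.
\]
A level copy of $Z$ above $\gamma^*$ in $N_\sigma$ lifts to one in $N_\tau$, so the two groups define the same function $z$ on arcs in $Z$. Lemma \ref{top}(2), applied to both groups, and Lemma \ref{lipschitz} now give
\begin{equation}\label{compare}
|h_\gamma(X)-h_\gamma(\nu^+)|\lesssim1+M.
\end{equation}
This proves the twisting estimate and the inequality $1+1/\ell_X(\gamma)\lesssim m$. In view of \eqref{compare}, the reverse inequality will follow once we show that $M\lesssim1+1/\ell_X(\gamma)$.

Follow the arcs $a_s(j)$ backwards from $a_s^+$. If one of them lies in $Z$, stop at the first such arc and call it $a'$. If none does, then no $\base(\mu_j)$ with $j\in J$ contains $\partial Z$. By (H1), $\gamma\notin\base(\mu^-)$ and $J$ has a least element; in this case let $a'$ be the bottom arc $a_s^-$. In both cases $d_Y(a',\partial Z)$ is bounded for every $Y\in\YY_s$ that is not contained in $Z$. In the second case this holds because $\partial Z$ belongs to $\nu^-$.

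For these $Y$ we have $d_Y(a_s^+,a')=d_Y(\nu^+,\partial Z)+O(1)$. So if $K_0$ is large, \eqref{distance} bounds the part of $M$ that comes from $\YY_s$ by a multiple of $1+d_{\AAA_s}(a_s^+,a')$. The arcs that we followed join $a_s^+$ to $a'$ in steps of bounded size, and only the last can lie in $Z$. By Lemma \ref{packing}, $d_{\AAA_s}(a_s^+,a')\lesssim1+1/\ell_X(\gamma)$. Adding over $s=1,2$ completes the proof.
\end{proof}

\section{Conformal structures in the algebraic limit}\label{convergence}

We now prove Theorems \ref{limits} and \ref{exact}. Fix $\rho_n\to\rho$, $X\in\Teich(Z)$ and $q$ as in their statements, and put $Q=\partial Z\cup q$. We first drill $Q$, so that Theorem \ref{restriction} applies to the components of $Z\setminus q$. We then compute how these components are glued along $q$.

\subsection{Drilling the sequence}\label{drilling}

The curves of $Q$ are parabolic for $\rho$, so their $\rho_n$-lengths tend to $0$. Let $Q_n\subseteq Q$ consist of those that are loxodromic for $\rho_n$. For large $n$ it contains $q$, since $1/\ell_{\nu_n^\pm}$ is eventually bounded on a wrapped curve. Let $\widehat N_n$ be obtained from $N_{\rho_n}$ by drilling $Q_n^*$ as in Theorem \ref{drill}. Let $\sigma_n^\pm\in AH(S)$ be the holonomy of $S\times\{\pm1\}$ in $\widehat N_n$. Then $Q$ is parabolic for both groups, and
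\[
\nu^+(\sigma_n^+)=\nu_n^+,\qquad\nu^-(\sigma_n^-)=\nu_n^-.
\]

For $c\in Q_n$, normalize $\sigma_n^+(c)$ to be translation by $1$. Orient the meridian of $c$ so that it crosses the top of the tube from left to right. It then acts as translation by a number $\omega_n(c)$, and $\Im\omega_n(c)>0$ by our orientation convention. Given integers $w=(w(c))$, let $\sigma_n^w$ be the holonomy of the surface that agrees with $S\times\{1\}$ off the collars and makes $w(c)$ extra turns around the cusp of $c$. Algebraically, the right side of $c$ is conjugated by the translation $w(c)\omega_n(c)$. Thus $w=0$ gives $\sigma_n^+$, and $w=-1$ gives $\sigma_n^-$. Each $\sigma_n^w$ is faithful, because Dehn filling returns $\rho_n$. The restriction to $Z$ depends only on the values of $w$ on $q$, and by definition
\[
\sk_Z(\nu_n^\pm)=\nu^+(\sigma_n^w|Z),\qquad\text{where }w(\gamma)=k(\gamma)\text{ for }\gamma\in q.
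\]

\begin{lemma}\label{drilled limit}
There are integer vectors $w_n$ such that $\sigma_n^{w_n}\to\rho$.
\end{lemma}

\begin{proof}
Choose a map $f:S\to N_\rho$ in the homotopy class of $\rho$ that takes $\partial S$ and $\collar(Q)$ well inside the corresponding cusps. Algebraic convergence gives maps $f_n:S\to N_{\rho_n}$ whose lifts converge to a lift of $f$. For large $n$ they take $\collar(c)$ into $\MT(c)$ for each $c\in Q$. Also, the $1$-neighborhood of $f_n(S)$ lies in the $\delta$-thick part, for some fixed $\delta>0$.

Compose $f_n$ with the inclusion into $\widehat N_n$ from Theorem \ref{drill}. The bilipschitz constants tend to $1$, so the holonomies $\widehat\rho_n$ of these compositions converge to $\rho$. By Lemma \ref{level}, $\widehat\rho_n$ and $\sigma_n^+$ are conjugate in $\pi_1(\widehat N_n)$ on each component of $S\setminus Q_n$. So they differ along each $c\in Q_n$ by an element of the centralizer of $c$, which is the cusp group. Both become $\rho_n$ after filling, so this element is a power of the meridian.
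\end{proof}

\subsection{The complement of the wrapped curves}

Let $V$ be a component of $Z\setminus q$ that is not a pair of pants. The restriction $\sigma_n^w|V$ does not depend on $w$, so Lemma \ref{drilled limit} gives $\sigma_n^+|V\to\rho|V$. Put $X_n^V=\nu^+(\sigma_n^+|V)$ and $X^V=\nu^+(\rho|V)$.

\begin{proposition}\label{pieces}
For large $n$ we have $X_n^V\in\Teich(V)$, and $X_n^V\to X^V$.
\end{proposition}

\begin{proof}
By Theorem \ref{bbcm}(1), $\pi_W(\nu_n^+)$ does not accumulate in $\EL(W)$ for any $W\subseteq V$. By \eqref{unwrapped}, $B(\nu_n^+,\alpha)$ is eventually bounded for each curve $\alpha$ in $V$. Suppose that infinitely many $\nu_n^+$ had a curve or lamination in $V$. Each of the three cases of Lemma \ref{alternatives} would contradict one of these two facts. So for large $n$, Theorem \ref{restriction} applies to $\sigma_n^+$ and $V$, and $X_n^V\in\Teich(V)$.

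Fix a curve $\alpha$ in $V$. If the threshold is large enough in terms of $\alpha$ and the sequence, then the sum in $m(\alpha;\nu_n^+,\partial V)$ vanishes for large $n$. By Theorem \ref{restriction}(2), the twisting of $X_n^V$ about $\alpha$ stays bounded as $n\to\infty$, and the length of $\alpha$ stays away from $0$. By Theorem \ref{restriction}(1), $\pi_W(X_n^V)$ does not accumulate in $\EL(W)$ for any $W$.

Now apply Lemma \ref{alternatives} to the Bers curves of $X_n^V$. Only its first case can occur. So every subsequence has a further subsequence on which the Bers curves are constant. Their Fenchel--Nielsen coordinates then stay in a compact set, and we may assume that $X_n^V\to X'\in\Teich(V)$.

As in \cite{bers}, the normalized Riemann maps of the top domains of $\sigma_n^+|V$ subconverge. The limit is a univalent map that conjugates the Fuchsian group of $X'$ to $\rho|V$. Its image is the top domain of $\rho|V$, so $X'=X^V$.
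\end{proof}

\subsection{The wrapped curves}

\begin{lemma}\label{wrapped short}
If $\gamma\in q$, then $\ell_X(\gamma)$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{wrap}, every fixed curve $\beta$ that crosses $\gamma$ satisfies
\begin{equation}\label{escape}
d_\gamma(\beta,\nu_n^+)\to\infty\quad\text{and}\quad d_\gamma(\beta,\nu_n^-)\to\infty.
\end{equation}
No such $\beta$ is very short for $\rho$. Otherwise, for large $n$, both $\beta$ and $\gamma$ would be very short for $\rho_n$. One would lie above the other, and Theorem \ref{bbcm}(3) would contradict \eqref{escape}. By Bers' inequality, the Bers curves of $X$ that cross $\gamma$ therefore have length bounded below, and their transversals have bounded length.

We claim that $d_W(\gamma,X)$ is bounded over all $W\subseteq Z$, annuli included, that $\gamma$ meets essentially. Suppose that it is large. Both projections are represented by curves of bounded $\rho$-length, so $\partial W$ is very short for $\rho$ by Theorem \ref{short}. Then $\partial W$ does not cross $\gamma$. Hence $W$ is non-annular and $\gamma$ is a curve in $W$.

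Let $\beta$ be a Bers curve of $X$ that meets $W$. For large $n$, both $\beta$ and $\gamma$ have bounded $\rho_n$-length. By Theorem \ref{bbcm}(2), their projections lie near $\hull_W(\rho_n)$. Since they are far from each other, one of the two geodesics from $\pi_W(\beta)$ to $\pi_W(\nu_n^\pm)$ stays far from $\gamma$. That geodesic has bounded projection to $\gamma$. So one of the distances $d_\gamma(\beta,\nu_n^\pm)$ is bounded. This contradicts \eqref{escape} and proves the claim.

It follows that $\gamma$ has bounded intersection number with the shortest marking of $X$. The Bers curves that it crosses have length bounded above and below, so $\ell_X(\gamma)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}(1) and (2)]
Apply Theorem \ref{restriction} to $\rho$ and $V$. A non-annular subsurface $Y$ that meets $\partial V$ essentially either meets $\partial Z$, which belongs to $\nu^+(\rho)$, or lies in $Z$ and meets $q$. By Lemma \ref{wrapped short}, $d_Y(\nu^+(\rho),\partial V)$ is bounded in both cases. So for a threshold that depends only on $S$, the sums vanish. For non-annular $W\subseteq V$ and curves $\gamma$ in $V$ we obtain
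\[
d_W(X^V,X)=O(1),\qquad 1+\frac1{\ell_{X^V}(\gamma)}\asymp1+\frac1{\ell_X(\gamma)},\qquad d_\gamma(X^V,X)\lesssim1+\frac1{\ell_X(\gamma)}.
\]
By Proposition \ref{pieces} and Lemma \ref{teich}, for large $n$ the same estimates hold with $X_n^V$ in place of $X^V$, for all $W$ and $\gamma$ at once. Theorem \ref{restriction}, applied to $\sigma_n^+$ and $V$, compares $X_n^V$ with $\nu_n^+$. Together these give (1) and (2).
\end{proof}

\begin{proposition}\label{gluing}
Let $\gamma\in q$. For large $n$ we have $w_n(\gamma)=k(\gamma)$, and Theorem \ref{limits}(3) holds.
\end{proposition}

\begin{proof}
Write $k=k(\gamma)$, $\omega=\omega_n(\gamma)$ and $m=m(\gamma;\nu_n^+,\nu_n^-)$. By Lemma \ref{wrapped short}, we can extend $q$ to a pants decomposition $P$ of $Z$ whose length in $X$ is bounded. Let $b_s\in\AAA_s$ be the arcs in the pairs of pants of $P$ adjacent to $\gamma$. Then $d_Y(b_s,\nu^+(\rho))$ is bounded for all $Y\in\YY_s$.

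For a group in which $\gamma$ is parabolic, put $\Delta=z(b_2)-z(b_1)$, using fixed lifts of the two arcs. Lemmas \ref{lipschitz} and \ref{top} and the formula \eqref{distance} give $\Delta(\rho)=h_\gamma(X)+O(1)$. The arcs $b_s$ are disjoint from $Q$, so
\[
\Delta(\sigma_n^w)=\Delta(\sigma_n^+)+w(\gamma)\,\omega,\qquad\text{and in particular}\qquad\omega=\Delta(\sigma_n^+)-\Delta(\sigma_n^-).
\]
The quantity $\Delta$ is a constant plus a difference of two parabolic fixed points, and so depends continuously on the group. By Lemma \ref{drilled limit}, for large $n$,
\begin{equation}\label{glue}
h_\gamma(X)=\Delta(\sigma_n^+)+w_n(\gamma)\,\omega+O(1).
\end{equation}

\emph{Upper bounds.} For large $n$ the multicurve $P\cup\partial Z$ has bounded $\rho_n$-length. By Theorem \ref{bbcm}(2), $d_Y(b_s,\nu_n^\pm)\le d_Y(\nu_n^+,\nu_n^-)+O(1)$ for $Y\in\YY_s$. By Lemma \ref{top}(1) and \eqref{distance}, $b_s$ is therefore within distance $O(m)$ of the top arc of $\sigma_n^+$ and of the bottom arc of $\sigma_n^-$. Lemmas \ref{lipschitz} and \ref{top}(2) and equation \eqref{bottom} give
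\begin{equation}\label{omega}
\Delta(\sigma_n^+)=h_\gamma(\nu_n^+)+O(m),\qquad\omega=h_\gamma(\nu_n^+)-\overline{h_\gamma(\nu_n^-)}+O(m).
\end{equation}
In particular, $|\Im\Delta(\sigma_n^+)|\lesssim m$ and $\Im\omega\lesssim m$.

\emph{Twisting.} Since $\gamma$ is wrapped, the non-annular terms of $B(\nu_n^\pm,\gamma)$ are eventually bounded. By \eqref{distance} with a large threshold, the errors in \eqref{omega} then stay bounded as $n\to\infty$. Taking real parts in \eqref{glue} and using \eqref{wrap}, we find
\[
|(w_n(\gamma)-k)s_n|\le C(1+|w_n(\gamma)|),
\]
where $C$ depends on the sequence but not on $n$. As $|s_n|\to\infty$, this forces $w_n(\gamma)=k$ for large $n$. The real parts of \eqref{glue} and \eqref{omega} now give the twisting formula in (3), with a uniform error $O(km)$.

\emph{Lower bounds.} The boundary of the Margulis cusp of $\gamma$ in $\widehat N_n$ is a flat torus. A level longitude has a representative of bounded length in the thick part, so it has bounded length on this torus. Hence the torus has area $\lesssim\Im\omega$. Theorem \ref{drill} carries it to a torus of bounded depth in $N_{\rho_n}$ that is parallel to $\partial\MT(\gamma)$. In the cover associated to $\gamma$, radial projection to $\partial\MT(\gamma)$ is Lipschitz on this torus and has degree one. By (H4) we get $m\lesssim\Im\omega$, and so $\Im\omega\asymp m$.

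Next let $Z'$ be the component of $Z\setminus(q\setminus\gamma)$ that contains $\gamma$, and put $\tau'=\sigma_n^+|Z'$. The curve $\gamma$ is not a curve of $\nu^+(\tau')$. Each $Y\in\YY_s$ that lies in $Z'$ lies in a component of $Z\setminus q$. For such $Y$, Lemma \ref{nonannular} and Theorem \ref{limits}(1) show that the projections of $\nu^+(\tau')$, $\nu_n^+$ and $X$ are at bounded distance from one another. By \eqref{distance} in $Z'$, each $b_s$ is then at bounded distance from the corresponding top arc of $\tau'$. Hence $\Delta(\sigma_n^+)=h_\gamma(\nu^+(\tau'))+O(1)$, and $\Im\Delta(\sigma_n^+)$ is bounded below.

The imaginary part of \eqref{glue} reads
\[
\frac\pi{\ell_X(\gamma)}=\Im\Delta(\sigma_n^+)+k\Im\omega+O(1).
\]
Our estimates therefore give $1+1/\ell_X(\gamma)\asymp km$. By Lemma \ref{wrapped short}, the left side is $\asymp1/\ell_X(\gamma)$.
\end{proof}

\subsection{Conclusion of the proofs}

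\begin{proof}[End of the proof of Theorem \ref{limits}]
Suppose that $X'$ also satisfies (1)--(3). By (3), $q$ has bounded length on both $X$ and $X'$. So in each subsurface that $q$ meets essentially, annular or not, both surfaces project near $q$. Also, each curve that crosses $q$ has length bounded below on both. All remaining subsurfaces and curves are covered by (1)--(3). Lemma \ref{teich} now bounds the distance from $X$ to $X'$. The statement for $\nu^-$ follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Put $\tau_n=\sigma_n^{w_n}|Z$. By Lemma \ref{drilled limit}, $\tau_n\to\rho|Z$ in $AH(Z)$, and this limit has top invariant $X$. By Proposition \ref{gluing}, $\nu^+(\tau_n)=\sk_Z(\nu_n^\pm)$ for large $n$. It suffices to prove the theorem along each subsequence for which $\tau_n$ bounds projections.

We claim that such a subsequence has no wrapped curve. A wrapped curve $\alpha$ is parabolic in the limit, and loxodromic for $\tau_n$ when $n$ is large. The curves of $q$ are parabolic for $\tau_n$, so $\alpha$ is a curve in some component $V$ of $Z\setminus q$. Now $\nu^+(\tau_n|V)=X_n^V$, which converges in $\Teich(V)$. By Theorem \ref{restriction}(2), applied to $\tau_n$ and $V$,
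\[
d_\alpha(\nu^+(\tau_n),X_n^V)\lesssim1+1/\ell_{X_n^V}(\alpha).
\]
So $\tw_\alpha(\nu^+(\tau_n))$ stays bounded. This contradicts \eqref{wrap} for the sequence $\tau_n$, and proves the claim.

Now apply Proposition \ref{pieces} to the sequence $\tau_n$, with $Z$ in the role of $S$. There is nothing to drill and $V=Z$, so the proposition says that $\nu^+(\tau_n)\to X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{topology}]
The conditions are necessary by Theorems \ref{bbcm}(1), \ref{bbcl} and \ref{exact}. Conversely, take a subsequence with properties (1)--(3). By Theorem \ref{bbcl} it has a further subsequence that converges, say to $\rho'$. By (2), the end invariants of $\rho'$ have the same curves and laminations as those of $\rho$. Wrapped curves and wrapping numbers do not change when we pass to a subsequence. So by (3) and Theorem \ref{exact}, the Riemann surface components agree as well. The Ending Lamination Theorem gives $\rho'=\rho$. Every subsequence of $\rho_n$ thus has a further subsequence that converges to $\rho$, and so $\rho_n\to\rho$.
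\end{proof}

\end{document}
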